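\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Trivial logarithmic tangent bundle]{On manifolds with trivial
logarithmic tangent bundle: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Wang \cite{W} showed that the only connected compact K\"ahler manifolds
with trivial holomorphic tangent bundle are the complex tori. This takes
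little more than Stokes' theorem: holomorphic one-forms are closed, so
holomorphic vector fields commute, and their flows exhibit the manifold
as a quotient of $\C^n$.

Winkelmann \cite{W1} extended the result to logarithmic tangent bundles
and to Fujiki's class $\mathcal C$, which consists of the images of
compact K\"ahler manifolds under surjective holomorphic maps. In this
note we show that his theorem, too, can be proved from Stokes' theorem.

\begin{MainTheorem}[Winkelmann]
For a connected compact complex manifold $\bar X$ of class $\mathcal C$
and a closed analytic subset $D$ with complement $X$, these two
statements are equivalent:
\begin{enumerate}
\item $D$ is a simple normal crossings divisor, and the holomorphic
vector bundle $T(-\log D)$ is trivial.
\item $X$ is an open orbit of an effective holomorphic action on
$\bar X$ of a complex semi-torus $G$, and every isotropy group of this
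action is a semi-torus.
\end{enumerate}
When they hold, $G$ is an extension of complex Lie groups
\[
1\to(\C^*)^d\to G\to\Alb(\bar X)\to 1,
\qquad d=\dim X-\tfrac12 b_1(\bar X).
\]
\end{MainTheorem}

(The arXiv text of \cite{W1} has $b_1(X)$ in the last formula. This is
a misprint; see \S\ref{betti}.)

The original proof starts from the closedness of logarithmic forms
(Deligne \cite{D}, Noguchi \cite{N}), which is carried over to class
$\mathcal C$ by Varouchas' theorem \cite{V} and resolution of
singularities. It then analyzes the Stein factorization of the Albanese
map and applies the fixed point theorems of Sommese \cite{S} and Fujiki
\cite{Fj} in the fibers. Brion \cite[Theorem 2.5.1]{B} found a short
proof of the algebraic version, set in the structure theory of algebraic
groups. In the K\"ahler case the extension can also be obtained from the
quasi-Albanese construction \cite{I}, \cite{NW1}, which depends on Hodge
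theory. Manifolds outside class $\mathcal C$ are treated in \cite{W2},
building on the arguments of \cite{W1}.

The proof below uses none of these results, and no Hodge theory. Its
tools are the theorems of Stokes and Sard, Poincar\'e duality for de Rham
cohomology, the maximum principle, and averaging over a compact torus.
The main point is one identity of real vector spaces. Write
$G=\fg/\Lambda$ with $\Lambda=H_1(X,\Z)$, let $\fk$ be the real span of
$\Lambda$, and let $\fr$ be the real span of the small loops around $D$.
We show directly that
\[
\fg=\fk\oplus i\fr.
\]
The semi-torus property of $G$, the extension and the value of $d$ are
all read off from this. The fibers of the Albanese map of $\bar X$ never
have to be examined.

Several ingredients are borrowed. From \cite{W1} we keep the construction
of $G$, the coordinates obtained by integrating logarithmic forms, and
the idea of proving the converse by linearization (see also
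\cite[\S3]{NW2}). Periods and loops around $D$ are used as in the
quasi-Albanese construction, and the space $\fr$ also occurs in Ishida's
study of K\"ahler manifolds with maximal torus actions \cite{Is}.
Lemma~\ref{stokes} is the classical argument for the closedness of
holomorphic forms; compare the easy half of the criterion in \cite{HL}.
Lemma~\ref{closed} is Deligne's closedness theorem in degree one, and our
proof of it starts from the observation in \cite{W2} that the
differential of a logarithmic one-form has no poles. The computation
\eqref{mean} is that of Schwartzman's asymptotic cycle \cite{Sch},
familiar from symplectic circle actions \cite{M}.

\section{Terminology}

As in \cite{W1}, a {\em semi-torus} is a complex Lie group isomorphic to
$\C^m/\Gamma$, where $\Gamma$ is a discrete subgroup whose complex span
is $\C^m$. The real span of $\Gamma$, taken modulo $\Gamma$, is then a
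compact real torus whose Lie algebra spans $\C^m$ over $\C$.

Put $n=\dim\bar X$. We call $D$ a {\em simple normal crossings} (s.n.c.)
divisor if every point is the center of a coordinate system in which
$D=\{z_1\cdots z_k=0\}$, with $0\le k\le n$. This is the convention of
\cite{W1}; for the stricter one see Remark~\ref{smooth}. The bundles
$\Omega^1(\log D)$ and $T(-\log D)$ have the dual local frames
\[
\frac{dz_1}{z_1},\dots,\frac{dz_k}{z_k},dz_{k+1},\dots,dz_n
\quad\text{and}\quad
z_1\partial_1,\dots,z_k\partial_k,\partial_{k+1},\dots,\partial_n,
\]
where $\partial_j=\partial/\partial z_j$.

Let $\omega$ be a global section of $\Omega^1(\log D)$. Its {\em residue}
on the branch $\{z_l=0\}$ is the restriction to this branch of the
coefficient of $dz_l/z_l$. For each irreducible component $D_j$ of $D$
this defines a holomorphic function on the normalization of $D_j$, a
connected compact manifold. The residue is therefore a constant
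$\res_j\omega$. The form $\omega$ is holomorphic exactly if all these
constants vanish.

Take a small holomorphic disc which meets $D$ only once, transversally,
at a smooth point of $D$ lying on $D_j$. The class of its boundary is the
{\em meridian} $\gamma_j\in H_1(X,\Z)$. We have
\begin{equation}\label{residue}
\int_{\gamma_j}\omega=2\pi i\res_j\omega .
\end{equation}
The map $H_1(X,\Z)\to H_1(\bar X,\Z)$ kills the meridians. It is onto,
because loops can be moved off $D$, which has real codimension two.

We write $\Omega$ for the space of holomorphic one-forms on $\bar X$.
The {\em Albanese torus} $\Alb(\bar X)$ is the quotient of $\Omega^*$ by
the group of periods, that is, by the image of $H_1(\bar X,\Z)$.

For a holomorphic vector field $v$, the symbol $\iota_v$ denotes
contraction with the real field $v+\bar v$, whose flow is $\exp(tv)$,
$t\in\R$.

\section{The Proof of the Main Theorem}

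The assumption that $\bar X$ is of class $\mathcal C$ is used only
through the following lemma.

\begin{lemma}\label{stokes}
Let $\phi$ be a form on $\bar X$ which locally equals
$i^{q^2}\tau\wedge\bar\tau$ for a smooth $(q,0)$-form $\tau$. If $\phi$
is the $(q,q)$-component of an exact form $d\psi$, then $\phi=0$.
\end{lemma}

\begin{proof}
We may assume $q\le n$. Let $\pi:Y\to\bar X$ be a holomorphic surjection
from a compact K\"ahler manifold $(Y,\kappa)$ of dimension $m$. By
comparison of types and Stokes' theorem,
\[
\int_Y\pi^*\phi\wedge\kappa^{m-q}
=\int_Y d(\pi^*\psi\wedge\kappa^{m-q})=0.
\]
The left integrand is $|\pi^*\tau|^2\kappa^m$ times a positive constant,
as one sees in a unitary coframe. So $\pi^*\tau=0$, and $\tau$ vanishes
at the regular values of $\pi$. These are dense by Sard's theorem.
\end{proof}

\begin{lemma}\label{closed}
If $D$ is s.n.c., every global section $\omega$ of $\Omega^1(\log D)$ is
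closed.
\end{lemma}

\begin{proof}
Give each line bundle $\mathcal O(D_j)$ a hermitian metric, and let $s_j$
be its canonical section. Since the residues are constant, the poles
cancel in
\[
\alpha=\omega-\sum_j(\res_j\omega)\,\partial\log\|s_j\|^2 ,
\]
so $\alpha$ is a smooth $(1,0)$-form on $\bar X$. The $(2,0)$-form
$\tau=\partial\alpha$ equals $d\omega$ on $X$ and is therefore closed.
Hence $\tau\wedge\bar\tau$ is the $(2,2)$-component of
$d(\alpha\wedge\bar\tau)$, and Lemma~\ref{stokes} gives $\tau=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Under either condition $D\ne\bar X$, so $X$ is connected and dense.

\medskip\noindent
$(1)\Rightarrow(2)$:

\smallskip
{\em Step 1. The group.}
Let $\fg$ and $V$ be the spaces of global sections of $T(-\log D)$ and
$\Omega^1(\log D)$. These bundles are trivial and $\bar X$ is compact. So
$\fg$ and $V$ map isomorphically onto every fiber, and the constant
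functions $\omega(v)$ identify $V$ with $\fg^*$. For $u,v\in\fg$ and
$\omega\in V$, Lemma~\ref{closed} gives
$\omega([u,v])=-d\omega(u,v)=0$. Thus $\fg$ is commutative, and its flows
define a holomorphic action of the vector group $\fg$ on $\bar X$ which
preserves $D$.

All orbits in $X$ are open, so $X$ is a single orbit. The stabilizer
$\Lambda\subset\fg$ of a point $x_0\in X$ is discrete. By commutativity
it acts trivially on $X$, hence on $\bar X$. So $G=\fg/\Lambda$ acts
effectively on $\bar X$, and $g\mapsto gx_0$ identifies $G$ with $X$.
The forms in $V$ become the invariant holomorphic one-forms on $G$, and
\begin{equation}\label{periods}
\Lambda=H_1(X,\Z),\qquad \omega(\lambda)=\int_\lambda\omega
\quad(\omega\in V,\ \lambda\in\Lambda).
\end{equation}

\smallskip
{\em Step 2. The isotropy groups.}
Let $D=\{z_1\cdots z_k=0\}$ in coordinates centered at a point $p$. Take
the basis $\omega_1,\dots,\omega_n$ of $V$ which agrees in the fiber at
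$p$ with $dz_1/z_1,\dots,dz_k/z_k,dz_{k+1},\dots,dz_n$. The residues
being constant, the differences between the two frames are holomorphic
near $p$. They are also closed, so they can be written as $df_j$ with
$f_j(p)=0$. Put $w_j=z_je^{f_j}$ for $j\le k$ and $w_j=z_j+f_j$ for
$j>k$. Then
\begin{equation}\label{normal}
\omega_j=dw_j/w_j\quad(j\le k),\qquad \omega_j=dw_j\quad(j>k).
\end{equation}
The $w_j$ are coordinates, since
$dw_1\wedge\dots\wedge dw_n=w_1\cdots w_k\,\omega_1\wedge\dots\wedge\omega_n$
does not vanish at $p$.

An element $g$ of the isotropy group $G_p$ fixes $p$ and preserves the
forms \eqref{normal}. Near $p$ it is therefore given by
\[
w\mapsto(c_1w_1,\dots,c_kw_k,w_{k+1},\dots,w_n),\qquad c\in(\C^*)^k.
\]
The holomorphic homomorphism $g\mapsto c$ is injective by the identity
theorem. It is surjective because the fields $w_j\,\partial/\partial w_j$,
$j\le k$, belong to the basis of $\fg$ dual to \eqref{normal}. Hence
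$G_p\simeq(\C^*)^k$.

\smallskip
{\em Step 3. The decomposition.}
Let $\fk\subset\fg$ be the real span of $\Lambda$, let $\fr\subset\fk$ be
the real span of the meridians, and put $\fh=\fr+i\fr$. By
\eqref{residue} and \eqref{periods}, the annihilator of $\fh$ in $V$ is
$\Omega$. We claim that
\begin{equation}\label{key}
\fg=\fk\oplus i\fr .
\end{equation}

First we show that $\fk+i\fr=\fg$. Every real linear form on $\fg$ is
$\re\omega$ for some $\omega\in V$. Suppose it vanishes on $\fk+i\fr$.
Then $\omega$ vanishes on the complex subspace $\fh$, so
$\omega\in\Omega$. Moreover $\re\omega$ has no periods on $X$, hence none
on $\bar X$. Thus $\re\omega=df$ for a function $f$ on $\bar X$ which is
locally the real part of a holomorphic function. By the maximum principle
$f$ is constant, and $\omega=0$.

To see that the sum is direct, let $v\in\fr$ with $iv\in\fk$. Choose a
positive volume form $\mu$ on $\bar X$ which is invariant under the
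compact torus $K=\fk/\Lambda$. By invariance, the forms
$\iota_{\gamma_j}\mu$ are closed. For fixed $j$ the loops
$c_x(t)=\exp(t\gamma_j)x$, $0\le t\le1$, with $x\in\bar X$, are homotopic
to one another, and $c_{x_0}$ represents the meridian. So they are all
homologous to zero in $\bar X$. For every closed one-form $\theta$ on
$\bar X$, the invariance of $\mu$ now gives
\begin{equation}\label{mean}
\int_{\bar X}\theta\wedge\iota_{\gamma_j}\mu
=\int_{\bar X}(\iota_{\gamma_j}\theta)\,\mu
=\int_{x\in\bar X}\Bigl(\int_{c_x}\theta\Bigr)\mu=0 .
\end{equation}
By Poincar\'e duality each $\iota_{\gamma_j}\mu$ is exact. Hence
$\iota_v\mu=d\beta$, and by averaging we may take $\beta$ to be
$K$-invariant. Since $iv\in\fk$, Cartan's formula shows that
$\iota_{iv}\iota_v\mu=-d\iota_{iv}\beta$ is exact. On the other hand,
write locally $\mu=i^{n^2}\nu\wedge\bar\nu$ with a nowhere vanishing
$(n,0)$-form $\nu$, and put $\tau=\iota_v\nu$. Then
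$\iota_{iv}\nu=i\tau$ and $\iota_{iv}\tau=0$, so
\[
\iota_{iv}\iota_v\mu=2i(-1)^n\,i^{n^2}\tau\wedge\bar\tau
=2\,i^{(n-1)^2}\tau\wedge\bar\tau .
\]
Lemma~\ref{stokes} gives $\tau=0$, that is, $v=0$. This proves
\eqref{key}.

In particular $\Lambda$ spans $\fg$ over $\C$. So $G$ is a semi-torus,
and (2) holds.

\smallskip
{\em Step 4. The extension.}
Put $d=\dim_\R\fr$. By \eqref{key} we have $\fh=\fr\oplus i\fr$ and
$\fh\cap\fk=\fr$. The restriction map $\fg=V^*\to\Omega^*$ is onto with
kernel $\fh$, so by \eqref{key} it induces an isomorphism
$\fk/\fr\to\Omega^*$. By \eqref{periods} this isomorphism factors as
\[
\fk/\fr=H_1(X,\R)/\fr\longrightarrow H_1(\bar X,\R)
\longrightarrow\Omega^* .
\]
The first arrow is onto, so both are bijective. Therefore the periods
form a lattice in $\Omega^*$, and $b_1(\bar X)=2(n-d)$.

The restriction map takes $\Lambda$ onto this lattice. It thus induces a
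surjection $G\to\Alb(\bar X)$ with kernel $\fh/(\fh\cap\Lambda)$. The
discrete group $\fh\cap\Lambda$ lies in $\fr$ and contains the meridians.
A $\Z$-basis of it is therefore a real basis of $\fr$, hence a complex
basis of $\fh$. So the kernel is $\C^d/\Z^d\simeq(\C^*)^d$.

\medskip\noindent
$(2)\Rightarrow(1)$:

\smallskip
Regard $\fg=\Lie G$ as a space of vector fields on $\bar X$. An element
of $G$ which fixes one point of $X$ fixes all of $X$ and so is trivial.
Thus $\dim\fg=n$. The set where $\fg$ spans the tangent space is the
union of the open orbits. Being the complement of a proper analytic
subset, it is connected, and so it equals $X$.

Fix $p\in\bar X$, let $\fg_p=\Lie G_p$ be the space of fields in $\fg$
vanishing at $p$, and put $k=\dim\fg_p$. The semi-torus $G_p$ contains a
compact torus $K_p$ whose Lie algebra spans $\fg_p$ over $\C$. Take
coordinates $y_j$ centered at $p$ whose differentials at $p$ are
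eigenvectors of $K_p$, with characters $\chi_j$. H.~Cartan's averages
$z_j=\int_{K_p}\chi_j(t)^{-1}(y_j\circ t)\,dt$ have the same
differentials at $p$ and satisfy $z_j\circ t=\chi_j(t)z_j$. In the
coordinates $z_j$, every $v\in\Lie K_p$, and hence every $v\in\fg_p$, has
the form
\[
v=\sum_j a_j(v)\,z_j\partial_j
\]
with linear forms $a_j$ on $\fg_p$. Any $u=\sum u_j\partial_j\in\fg$
commutes with $v$, which means that
\begin{equation}\label{commute}
v(u_j)=a_j(v)\,u_j .
\end{equation}

Number the coordinates so that $a_j\ne0$ exactly for $j\le l$. Evaluating
\eqref{commute} at $p$ gives $u_j(p)=0$ for $j\le l$. Thus
\[
\fg_p\subset\langle z_1\partial_1,\dots,z_l\partial_l\rangle_\C,
\qquad
\{u(p):u\in\fg\}\subset\langle\partial_{l+1},\dots,\partial_n\rangle_\C .
\]
The two smaller spaces have dimensions $k$ and $n-k$. So $l=k$, and both
inclusions are equalities.

For $j\le k$ we may now take $v=z_j\partial_j$ in \eqref{commute}, and
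find that $z_j$ divides $u_j$. Hence near $p$ the fields in $\fg$ are
sections of $T(-\log E)$, where $E=\{z_1\cdots z_k=0\}$. By the two
equalities they span its fiber at $p$, so a basis of $\fg$ is a frame of
$T(-\log E)$ near $p$. Such a frame spans the ordinary tangent space
exactly off $E$. Therefore $D=E$ near $p$.

As $p$ was arbitrary, $D$ is s.n.c.\ and a basis of $\fg$ trivializes
$T(-\log D)$. This is (1). It also shows that $\fg$ is the space of all
global sections of $T(-\log D)$. So any group $G$ as in (2) is the group
of Step~1, and Step~4 applies to it.
\end{proof}

\begin{remark}\label{smooth}
One often requires in addition that the irreducible components of an
s.n.c.\ divisor be smooth. Under (1) this is automatic. For $j\le k$ the
global form $\omega_j$ in \eqref{normal} has residue $1$ on the branch
$\{w_j=0\}$ and residue $0$ on the other branches through $p$. So
different branches belong to different components. The theorem thus holds
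with either convention.
\end{remark}

\begin{remark}
As in \cite{W1}, the implication $(2)\Rightarrow(1)$ does not need class
$\mathcal C$. In the other direction Lemma~\ref{stokes} is used twice:
with $q=2$ to make $\fg$ commutative, and with $q=n-1$ to make the sum
\eqref{key} direct. The second use is needed only for the extension and
the value of $d$.
\end{remark}

\section{Examples}

\subsection{The Betti number}\label{betti}
For $\bar X=\P_1(\C)$ and $D=\{0,\infty\}$ we have $G=X=\C^*$, the
Albanese torus is trivial, and $d=1$. Here $b_1(\bar X)=0$ and
$b_1(X)=1$, so the formula for $d$ must be read with $b_1(\bar X)$. In
general \eqref{key} gives $b_1(X)=\dim_\R\fk=2n-d$.

\subsection{Manifolds outside class $\mathcal C$}
The non-K\"ahler examples of \cite{W1} show that the conclusion of each
use of Lemma~\ref{stokes} can fail without the hypothesis. For a compact
quotient of $SL_2(\C)$ by a discrete subgroup, with $D=\emptyset$, the
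Lie algebra $\fg$ is not commutative.

Next let $\bar X$ be the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$,
and let $D$ be the image of the coordinate axes. Conditions (1) and (2)
both hold. In the basis $z_1\partial_1,z_2\partial_2$ of $\fg$,
\[
\Lambda=(2\pi i\Z)^2+\Z(\log2,\log2),\qquad \fr=i\R^2,\qquad
\fk\cap i\fr=\R(1,1).
\]
So the sum \eqref{key} is not direct. The last assertion of the theorem
fails as well, since $b_1(\bar X)=1$.

\end{document}
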